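\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Scal}{{\rm Scal}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\spin}{{\rm spin}}
\newcommand{\str}{{\rm string}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\CP}{{\mathbf{CP}}}
\newcommand{\HP}{{\mathbf{HP}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm-a}{Theorem A}
\newtheorem*{thm-a1}{Corollary A}
\newtheorem*{thm-b}{Theorem B}
\newtheorem*{thm-b1}{Corollary B}
\newtheorem*{thm-c}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Nremark}[theorem]{Remark}

\begin{document}

\title[Positive $\Gamma_2$-curvature]{Simply connected manifolds and exotic spheres with positive $\Gamma_2$-curvature}
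\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botvinnik and Labbi compared positive $\Gamma_2$-curvature with positive scalar curvature on $3$-connected manifolds. We show that, in dimensions at least nine, the two existence problems are equivalent for simply connected manifolds, spin or not, whose cohomology is torsion-free and has no relations in degree four. The second and third Betti numbers are arbitrary. We prove the same equivalence for $3$-connected stably parallelizable manifolds, and so for all homotopy spheres in these dimensions. We also show that the Witten genus of a string manifold obstructs neither positive $\Gamma_2$-curvature nor positive $2$-curvature, which disproves a conjecture of Botvinnik and Labbi.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Motivation}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq 3$, and let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of its Schouten tensor. The metric has \emph{positive $\Gamma_2$-curvature} if both are positive. Equivalently,
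\begin{equation}\label{cone}
\Scal>0 \quad\text{and}\quad \|\Ric\|^2<\frac{n}{4(n-1)}\,\Scal^2 .
\end{equation}
We are interested in the following problem.

\medskip
{\bf Question 1:} Does every closed simply connected manifold of dimension $n\geq 5$ with positive scalar curvature carry a metric with positive $\Gamma_2$-curvature?
\medskip

By Gromov--Lawson \cite{GL} and Stolz \cite{Stolz1}, a simply connected manifold of such a dimension has positive scalar curvature unless it is spin and $\alpha(M)\neq 0$ in $KO_n$. Their proof uses surgeries of codimension at least three. For \eqref{cone}, Hoelzel's theorem \cite{Hoelzel} allows only codimension at least five, because $S^2\times\R^{n-2}$ and $S^3\times\R^{n-3}$ violate \eqref{cone}. Hence $\pi_2(M)$, $\pi_3(M)$ and the class $\frac12p_1(M)$ all enter the bordism problem.

Botvinnik and Labbi \cite[Theorem A]{BL2} answered Question 1 affirmatively for $3$-connected manifolds of dimension $n\geq9$ on which $\frac12p_1$ is a primitive class. (Their statement asks only that $\frac12p_1\neq0$, but the proof needs primitivity; see Remark \ref{gap}.) For $3$-connected string manifolds they showed that the answer depends only on the string bordism class. They also showed that some multiple $M\#\cdots\#M$ has positive $\Gamma_2$-curvature if the Witten genus $\phi_W(M)$ vanishes \cite[Theorem B, Corollary B]{BL2}.

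\subsection{Main results}
Homology and cohomology have integer coefficients unless stated otherwise. Let $M$ be simply connected, with $H_2(M)$ and $H_3(M)$ torsion-free. Choose a basis $x_1,\dots,x_a$ of $H^2(M)$ and an integral lift $c$ of $w_2(M)$, with $c=0$ if $M$ is spin. Put $\lambda(M)=\frac12(p_1(M)-c^2)$.

\begin{definition}
We say that $M$ has \emph{no relations in degree four} if $\lambda(M)$ and the products $x_ix_j$, $i\leq j$, form part of a basis of the free abelian group $H^4(M)$.
\end{definition}

This condition does not depend on the choices. For a $3$-connected manifold it says that $\frac12p_1(M)$ is primitive.

\begin{thm-a}
Let $M$ be a closed simply connected manifold of dimension $n\geq9$ with $H_2(M)$ and $H_3(M)$ torsion-free. Assume that
\begin{enumerate}
\item $M$ has no relations in degree four;
\item every class in $H^3(M)$ is the pull-back of the generator of $H^3(SU)$ under some map $M\to SU$.
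\end{enumerate}
Then $M$ admits positive $\Gamma_2$-curvature if and only if it admits positive scalar curvature.
\end{thm-a}

The result of Botvinnik and Labbi described above is the case $H_2(M)=H_3(M)=0$. Condition (2) says that $H^3(M)$ survives in the Atiyah--Hirzebruch spectral sequence for complex $K$-theory. The differentials there have finite order, so (2) is automatic when the cohomology is torsion-free.

\begin{thm-a1}
Let $M$ be a closed simply connected manifold of dimension $n\geq9$ with torsion-free cohomology and no relations in degree four. If $M$ is not spin, it admits positive $\Gamma_2$-curvature. If $M$ is spin, it does so if and only if $\alpha(M)=0$.
\end{thm-a1}

For example, let $M$ be a smooth hypersurface of any even degree in the Grassmannian $Gr_k({\mathbf C}^{2k+1})$, $k\geq2$. It is not spin and its cohomology is torsion-free. The classes $c_1^2,c_2$ of the tautological bundle form a basis of $H^4(M)$, and $\lambda(M)\equiv-c_2$ modulo $c_1^2$. So $M$ admits positive $\Gamma_2$-curvature.

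The next theorem concerns string manifolds, and needs no passage to a multiple.

\begin{thm-b}
A closed $3$-connected stably parallelizable manifold $M$ of dimension $n\geq9$ admits positive $\Gamma_2$-curvature if and only if $\alpha(M)=0$.
\end{thm-b}

\begin{thm-b1}
A homotopy sphere of dimension $n\geq9$ admits positive $\Gamma_2$-curvature if and only if it admits positive scalar curvature.
\end{thm-b1}

For homotopy spheres which bound string manifolds, this follows from \cite[Theorem B]{BL2}. The corollary also covers all those which do not.

In analogy with the Stolz conjecture on positive Ricci curvature \cite{Stolz3}, it was conjectured in \cite[Conjecture C]{BL1} that a $3$-connected string manifold of dimension $n\geq 9$ has positive $2$-curvature exactly when its class in ${\rm tmf}_n$ vanishes. Here the $2$-curvature of an orthonormal pair $e_1,e_2$ is
\[
\Scal-2\Ric(e_1,e_1)-2\Ric(e_2,e_2)+2\sec(e_1,e_2).
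\]
Since $\phi_W$ factors through ${\rm tmf}_*$, the following theorem disproves that conjecture. It also weakens the hypothesis of \cite[Corollary B]{BL2}.

\begin{thm-c}
There is an integer $k\geq1$ with the following properties.
\begin{enumerate}
\item Some closed $3$-connected string manifold of dimension $24k$ with $\phi_W\neq0$ has a metric with positive $\Gamma_2$-curvature and positive $2$-curvature.
\item If $M$ is a closed $3$-connected string manifold of dimension $n\geq9$ and $\phi_W(M)\in\Z[[q]]$ is divisible by $q^k$, then some multiple $M\#\cdots\#M$ admits positive $\Gamma_2$-curvature.
\end{enumerate}
\end{thm-c}

These results do not settle Question 1 in full. The remaining cases are listed in Section \ref{final}.

\subsection{Plan of the paper}
A single small $2$-sphere or $3$-sphere violates \eqref{cone}, but a product of two of them satisfies it. We therefore look for bordism representatives in which such spheres come in pairs. For Theorem A the pairs come from the filtration of $\Omega^\infty\Sigma^\infty Y$ by configuration spaces \cite{May}. For Theorem B they come from the description, due to Laures \cite{Laures}, of Adams--Novikov filtration two by manifolds with corners.

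Section \ref{sec:submersion} provides the fiber bundles that we need. The main theorems are proved in Section \ref{sec:proofs}, following the bordism method of \cite{GL,Stolz1,BL2}. The metric construction behind Theorem B is postponed to Section \ref{sec:corners}.

\section{Riemannian submersions with admissible fibers}\label{sec:submersion}

\subsection{General observations}

\begin{definition}
A closed Riemannian manifold $F$ is \emph{admissible} if $\Scal>0$ and $\Scal\geq2\|\Ric\|$ at every point. An \emph{admissible bundle} is a fiber bundle over a closed manifold with admissible fiber and with compact structure group acting by isometries.
\end{definition}

An Einstein manifold satisfies $\Scal^2=\dim F\cdot\|\Ric\|^2$. So it is admissible if $\Scal>0$ and $\dim F\geq4$. The product of an admissible bundle with any closed manifold is again an admissible bundle. The next lemma is a form of the submersion theorem in \cite[Section 3]{BL2}.

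\begin{lemma}\label{bundle}
The total space of an admissible bundle admits positive $\Gamma_2$-curvature.
\end{lemma}

\begin{proof}
Take a connection metric and multiply the fiber metric by $t^2$. By O'Neill's formulas \cite[9.70]{Besse}, $t^2\Ric$ converges uniformly to $\Ric_F\oplus0$ in orthonormal frames as $t\to0$. Since $\frac14<\frac n{4(n-1)}$, condition \eqref{cone} holds for small $t$.
\end{proof}

\subsection{Sphere bundles over K\"ahler--Einstein manifolds}
For a complex line bundle $L\to X$ and $m\in\{2,3\}$, let $S_m(L)\to X$ be the unit sphere bundle of $L\oplus\R^{m-1}$. Its fiber is $S^m$.

\begin{lemma}\label{KE}
Let $(Z,g,\omega)$ be a closed K\"ahler manifold of complex dimension $k\geq2$ with $\Ric=g$. Let $L\to Z$ have a unitary connection with curvature $-i\gamma\omega$, where $\gamma$ is a constant and $|\gamma|\leq1$. Then the connection metric on $S_m(L)$ with unit round fibers is admissible.
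\end{lemma}

\begin{proof}
Let $T$ be the Killing field on $S^m$ which rotates $L$, and put $s=\gamma^2|T|^2\in[0,1]$. The curvature form is parallel, so the mixed Ricci terms vanish. By \cite[9.36]{Besse}, the Ricci eigenvalues are
\begin{itemize}
\item $1-\frac s2$, with multiplicity $2k$;
\item $m-1$, with multiplicity $m-1$;
\item $m-1+\frac{ks}2$, with multiplicity one.
\end{itemize}
They are affine functions of $s$ with positive sum, and the condition $\Scal\geq2\|\Ric\|$ is convex. It therefore suffices to compute $\Scal^2-4\|\Ric\|^2$ at the endpoints:
\[
\begin{array}{c|cc}
 & s=0 & s=1\\ \hline
m=2 & 4k^2-4 & \frac54k^2-4\\[2pt]
m=3 & 4k^2+16k-12 & \frac54k^2+8k-12
\end{array}
\]
All four entries are positive for $k\geq2$.
\end{proof}

The lemma applies to $L=(\det TZ)^{\pm1}$, and to $L=\mathcal O(\pm1)$ over $\CP^k$ with $k\geq2$.

\subsection{Generators of spin$^c$ bordism}
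A \emph{geometric $\HP^2$-bundle} is a bundle with fiber $\HP^2$ and structure group $PSp(3)$. It is admissible. We use two known theorems.
\begin{itemize}
\item (Stolz \cite{Stolz1,Stolz2}.) Every element of $\ker\alpha\subset\Omega_n^{\spin}$ is represented by a geometric $\HP^2$-bundle. For any space $X$, after localization at $2$, the kernel of $\Omega^{\spin}_n(X)\to ko_n(X)$ consists of the classes of composites $P\to N\to X$ in which $P\to N$ is a geometric $\HP^2$-bundle.
\item (See \cite[Chapter XI]{Stong}.) All torsion in $\Omega_*^{\spin^c}$ has order two, and the map $\Omega_*^U\to\Omega_*^{\spin^c}/{\rm Torsion}$ is onto.
\end{itemize}

\begin{proposition}\label{generators}
For $d\geq4$, the group $\Omega_d^{\spin^c}$ is generated by manifolds $X$, with determinant line bundle $L$, such that $X$, $S_2(L)$ and $S_3(L)$ are total spaces of admissible bundles.
\end{proposition}

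\begin{proof}
Transversality gives $\Omega_d^{\spin^c}\cong\widetilde\Omega^{\spin}_{d+2}(\CP^\infty)$. The quotients $\CP^{2j+2}/\CP^{2j}$ are stably equivalent to $\Sigma^{4j}\CP^2$, and $ko\wedge\CP^2\simeq\Sigma^2ku$. Hence $\widetilde{ko}_*(\CP^\infty)$ is torsion-free. By Stolz's theorem, every torsion class in $\Omega_d^{\spin^c}$ is then represented by a geometric $\HP^2$-bundle $X$ with $L$ pulled back from the base. In this case $S_m(L)$ is also a geometric $\HP^2$-bundle.

It remains to treat $\Omega_d^U$. This group is generated by products $X$ of projective spaces and Milnor hypersurfaces $H_{i,j}$, $2\leq i\leq j$. The manifold $H_{i,j}$ is a linear $\CP^{j-1}$-bundle over $\CP^i$, and $H_{2,2}$ is the flag manifold. Since $d\geq4$, each such $X$ is a bundle whose fiber $Z$ is one of
\[
\CP^k\ (k\geq2),\qquad \CP^1\times\CP^1,\qquad H_{2,2}.
\]
Its structure group is a compact group $H$ of holomorphic isometries of the K\"ahler--Einstein metric on $Z$. So $X$ is an admissible bundle.

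The bundle $L=\det TX$ is the tensor product of the vertical determinant bundle with a line bundle from the base. Thus $S_m(L)$ fibers over the same base, with fiber $S_m(\det TZ)$ and structure group $H\times U(1)$. This bundle is admissible by Lemma \ref{KE}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{A bordism theorem}
We call a bordism class \emph{positive} if it has a representative, possibly disconnected or empty, with positive $\Gamma_2$-curvature. The positive classes form a subgroup. Condition \eqref{cone} defines an open convex invariant cone which contains the curvature of $S^4\times\R^{n-4}$. By \cite[Theorem A]{Hoelzel}, the existence of such a metric is therefore preserved by surgeries of codimension at least five, as observed in \cite{BL2}.

\begin{proposition}\label{bordism}
Let $B\to BO$ be a fibration, with $B$ simply connected and of finite type. Let $M$ be a closed manifold of dimension $n\geq9$ with a $B$-structure $M\to B$ which is a $4$-connected map. If the $B$-bordism class of $M$ is positive, then $M$ admits positive $\Gamma_2$-curvature.
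\end{proposition}

\begin{proof}
Let $W$ be a $B$-bordism from $M$ to a manifold $M'$ with positive $\Gamma_2$-curvature. Since $\dim W\geq10$, interior surgeries below the middle dimension make $W\to B$ a $5$-connected map \cite{Kreck}. The pair $(W,M)$ is then $4$-connected, so $W$ is built on $M$ with handles of index at least five \cite{Wall}. Reading the handles backwards, we obtain $M$ from $M'$ by surgeries of codimension at least five.
\end{proof}

\begin{Nremark}\label{gap}
The proof of \cite[Theorem A]{BL2} relies on \cite[Proposition 3.7]{BL1}. This asserts that a $3$-connected non-string manifold $M$ arises from any spin bordant manifold $M'$ by surgeries of codimension at least five.

Suppose that $\frac12p_1(M)$ is divisible by some $d\geq2$. The trace $W$ of such surgeries is spin, and $H^4(W;\Z/d)\to H^4(M;\Z/d)$ is injective. So $\frac12p_1(M')$ is also divisible by $d$. This is impossible when $M'$ is a nonempty $\HP^2$-bundle, since $\frac12p_1(\HP^2)$ is a generator. The argument of \cite{BL2} therefore applies exactly when $\frac12p_1(M)$ is primitive.
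\end{Nremark}

\subsection{Simply connected manifolds}
Let $G$ stand for $\spin$ or $\spin^c$. Let $Y$ be a finite wedge of copies of $\CP^\infty$ and $\Sigma\CP^\infty$, and put $QY=\Omega^\infty\Sigma^\infty Y$.

\begin{proposition}\label{QY}
For $n\geq9$, every class in $\Omega_n^G(QY)$ is the sum of a positive class and a class in $\Omega_n^G({\rm pt})$.
\end{proposition}

\begin{proof}
The space $Y$ is the Thom space of a bundle $\xi$ over a disjoint union $C$ of copies of $\CP^\infty$. On each copy, $\xi$ is $\mathcal O(1)$ or $\mathcal O(1)\oplus\R$. By \cite{May}, $QY$ has a model with an exhaustive filtration by cofibrations ${\rm pt}=F_0\subset F_1\subset\cdots$ with the following two properties. First,
\[
F_j/F_{j-1}=(E\Sigma_j)_+\wedge_{\Sigma_j}Y^{\wedge j}.
\]
Second, the quotient map from $E\Sigma_j\times_{\Sigma_j}Y^j$ to this space factors through $F_j$. By induction on $j$, it suffices to show that for $j\geq 1$ the images of positive classes of $\Omega_n^G(F_j)$ generate $\widetilde\Omega_n^G(F_j/F_{j-1})$.

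The space $F_j/F_{j-1}$ is the Thom space of the bundle $\xi_j$ induced by $\xi^{\times j}$ over $E\Sigma_j\times_{\Sigma_j}C^j$. Its reduced bordism is generated by closed connected manifolds $X$ mapping to this base, with a $G$-structure on $TX\oplus\xi_j$. Locally, $\xi_j$ is a sum of $j$ bundles of rank two or three. Compactify each summand to a sphere. This gives a bundle
\[
S^{m_1}\times\cdots\times S^{m_j}\longrightarrow P\overset{\pi}{\longrightarrow}X,\qquad m_i\in\{2,3\},
\]
and a map $P\to E\Sigma_j\times_{\Sigma_j}Y^j\to F_j$.

Let $\tau$ be the permutation bundle of rank $j$ over $X$. Then $TP\oplus\pi^*\tau\cong\pi^*(TX\oplus\xi_j\oplus\tau)$, so the given $G$-structure near the zero section extends over $P$. The resulting class $[P]\in\Omega_n^G(F_j)$ maps to the class of $X$. It remains to choose generators $X$ for which $P$ has positive $\Gamma_2$-curvature.

\emph{Case $j\geq2$.} Give each sphere the round metric with $\Ric=g$. The fiber is then Einstein of dimension at least four. The structure group rotates the spheres and permutes spheres of equal dimension. So $P$ is an admissible bundle for every $X$.

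\emph{Case $j=1$, $G=\spin$.} Here $P=S_m(L)$, and the pairs $(X,L)$ are classified by $\Omega^{\spin^c}_{n-m}$. Proposition \ref{generators} supplies the generators.

\emph{Case $j=1$, $G=\spin^c$.} Now the pairs $(X,L)$ are classified by $\Omega_{n-m}^{\spin^c}(\CP^\infty)$. This theory is complex oriented, so the group is generated by products $N^d\times\CP^k$ with $L=\mathcal O(1)$. Thus $P=N\times S_m(\mathcal O(1))$. If $k\geq2$, the second factor is admissible by Lemma \ref{KE}. If $k\leq1$, then $d=n-m-2k\geq4$, and by Proposition \ref{generators} we may take $N$ to be an admissible bundle.

In each case Lemma \ref{bundle} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
One implication is contained in \eqref{cone}. Assume that $M$ has positive scalar curvature. If $M$ is spin, put $G=\spin$ and $a'=a$. Otherwise put $G=\spin^c$ and $a'=a-1$, and choose the basis of $H^2(M)$ so that $c=x_a$ lifts $w_2(M)$. Let $y_1,\dots,y_b$ be a basis of $H^3(M)$. The $G$-structure and the classes $x_1,\dots,x_{a'},y_1,\dots,y_b$ define a map
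\[
M\longrightarrow B=BG\times K,\qquad K=K(\Z^{a'},2)\times K(\Z^b,3).
\]
It is an isomorphism on homology in degrees at most three. The group $H_4(B)$ is free, and its dual has a basis consisting of $\lambda$ and the products $x_ix_j$. So condition (1) says that $H_4(M)\to H_4(B)$ is onto. By Whitehead's theorem, the map $M\to B$ is $4$-connected.

Let $Y$ be the wedge of $a'$ copies of $\CP^\infty$ and $b$ copies of $\Sigma\CP^\infty$. The Thom classes define an infinite loop map $QY\to K$. Each $x_i$ is induced by a map $M\to\CP^\infty$. By condition (2), each $y_i$ is induced by a map $M\to U(N)$ for large $N$. The inclusion $\Sigma\CP^{N-1}_+\subset U(N)$ is an isomorphism on $H^3$, and it has a stable retraction \cite{Miller}. So $y_i$ is induced by a stable map $M\to\Sigma\CP^\infty$. The adjoint of the sum of all these stable maps is a lift $M\to QY$ of the map $M\to K$.

By Proposition \ref{QY}, the class $[M]\in\Omega_n^G(K)$ is the sum of a positive class and a class $z\in\Omega_n^G({\rm pt})$. If $G=\spin^c$, then $z$ is positive by Proposition \ref{generators}. If $G=\spin$, then $\alpha(z)=0$, because $\alpha$ vanishes on $M$ and on positive classes. So $z$ is represented by a geometric $\HP^2$-bundle and is again positive. Proposition \ref{bordism} now applies.
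\end{proof}

\subsection{Stably parallelizable manifolds}
Let $E=MSU$, and let $\bar E$ be the cofiber of the unit $S\to E$. There are boundary maps
\begin{equation}\label{double}
\pi_{n+2}(\bar E\wedge\bar E)\longrightarrow\pi_{n+1}(\bar E)\overset{\partial}{\longrightarrow}\pi_n^s .
\end{equation}
The following theorem is proved in Section \ref{sec:corners}.

\begin{theorem}\label{corner}
Every element in the image of the composite \eqref{double} has positive image in $\Omega_n^{\str}$.
\end{theorem}

\begin{proposition}\label{filtration}
Let $n\geq9$, and let $x\in\pi_n^s$ satisfy $\alpha(x)=0$. Then $x$ is the sum of an element of ${\rm im}\,J$ and an element in the image of the composite \eqref{double}.
\end{proposition}

We prove this with the Adams--Novikov spectral sequence, whose $E_2$-term we write as $\Ext^s(X)$. All spectra below have only even cells. So $\Ext^s$ lies in stems congruent to $s$ modulo $2$, and the first differential is $d_3$. For $s\leq2$, an element $y$ of filtration at least $s$ therefore has a well-defined class $\{y\}\in\Ext^s$. There is a long exact sequence
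\[
\Ext^s(S)\to\Ext^s(E)\to\Ext^s(\bar E)\overset{\delta}{\to}\Ext^{s+1}(S),
\]
and $\delta\{y\}$ is a permanent cycle which represents $\partial y$ \cite[Theorem 2.3.4]{Ravenel}.

Let $\Lambda(X)$ be obtained from the $E_2$-term by inverting the class of $\eta$ and setting it equal to $1$. It is graded by stem minus filtration, and $d_3$ induces a differential $d$ of degree $-4$. We need the following facts.

\begin{enumerate}
\item[(F1)] (Andrews--Miller \cite{AM}; see also \cite[Section 5.3]{Ravenel}.) We have $\Lambda(S)=\F_2[a,b]/(b^2)$, with $|a|=4$, $|b|=6$, $da=1$ and $db=0$. In stem $4j+1$ the group $\Ext^1(S)$ is $\Z/2$, and its generator maps to $a^j$. The class of a generator $\rho_k$ of ${\rm im}\,J\subset\pi^s_{8k-1}$ maps to $a^{2k-2}b$.

\item[(F2)] (Conner--Floyd and Novikov; see \cite{CLP}.) The algebra $\Lambda(E)$ is polynomial on generators of degrees $4,16,24,32,\dots$, and every $d_3$-cycle in $\Ext^*(E)$ is a permanent cycle. Since $da=1$, the class $a$ maps to the first generator. Thus $\Lambda(S)\to\Lambda(E)$ is injective on $\F_2[a]$ and has kernel $\F_2[a]b$.

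\item[(F3)] Let $X$ be $E$ or $E\wedge\bar E$. Then $\Ext^s(X)\to\Lambda(X)$ is bijective for each $s\geq1$, and all elements of $\pi_*X$ of filtration at least three are zero. Indeed, the cofiber of $\eta$ on $E$ is the Conner--Floyd spectrum $W$, which is a retract of $MU$ \cite{Stong,CLP}. So the tower of multiplications by $\eta$ is an Adams--Novikov resolution of $X$. Both claims follow, the second because $\eta^3=0$ in $\pi_*E$.

\item[(F4)] (Anderson--Brown--Peterson \cite{ABP}.) For $n>2$, the kernel of $\pi_n^s\to\pi_nE$ is the kernel of $\alpha$. In particular it contains ${\rm im}\,J$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{filtration}]
By (F4), $x=\partial y$ for some $y\in\pi_{n+1}\bar E$. We are free to change $y$ by elements from $\pi_{n+1}E$ and by lifts of elements of ${\rm im}\,J$. We shall arrange that $y$ maps to zero in $\pi_{n+1}(E\wedge\bar E)$. By exactness, $y$ then comes from $\pi_{n+2}(\bar E\wedge\bar E)$.

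\emph{Step 1: we may assume that $y$ has positive filtration.} This is automatic if $n$ is even. Let $n$ be odd, and consider $\{y\}\in\Ext^0(\bar E)$. If $n\equiv1\pmod4$, then $\Ext^1(S)\to\Ext^1(E)$ is injective in stem $n$ by (F1) and (F2), so $\delta\{y\}=0$. If $n\equiv3\pmod4$, then $\delta\{y\}$ is the complex $e$-invariant of $x$. By \cite{Adams}, we can make it zero by subtracting a lift of an element of ${\rm im}\,J$. So in both cases $\{y\}$ is the image of some $u\in\Ext^0(E)$.

If $du=0$, then $u$ is a permanent cycle, and we subtract the corresponding element of $\pi_{n+1}E$. Otherwise $du$ is a nonzero cycle in the kernel $\F_2[a]$ of $\Lambda(E)\to\Lambda(\bar E)$. Then $n=8k+3$ and $du=a^{2k}$.

In that case let $x'$ be the element of order two in ${\rm im}\,J\subset\pi_n^s$. Its complex $e$-invariant is zero and its real $e$-invariant is $\frac12$ \cite{Adams}. Choose $y'$ and $u'$ for $x'$ as above. If $du'$ were zero, then $x'$ would have a lift with zero Hurewicz image. It would thus bound an $SU$-manifold with vanishing relative Chern numbers, and its real $e$-invariant would be zero. Hence $du'=a^{2k}$. Replacing $y$ by $y-y'$ brings us to the case $du=0$.

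\emph{Step 2.} Now $y$ has filtration at least $s$, where $s\in\{1,2\}$ and $s\equiv n+1\pmod 2$. Let $v\in\Lambda(\bar E)$ be the image of $\{y\}\in\Ext^s(\bar E)$. It is a cycle, and $\delta v$ is a cycle in $\F_2[a]b$. If $\delta v\neq0$, then $\delta v=a^{2k-2}b$ and $n=8k-1+s$ for some $k\geq1$. We then subtract from $y$ the product of $\eta^s$ with a lift of $\rho_k$. This is allowed because $\eta^s\rho_k\in{\rm im}\,J$, and by (F1) it makes $\delta v=0$.

So $v$ is the image of some $u\in\Lambda(E)$. The cycle $d(au)=u+a\,du$ also maps to $v$. By (F2) and (F3), this cycle is the class of an element of $\pi_{n+1}E$ of filtration at least $s$. After subtracting that element we have $v=0$. By (F3), the image of $y$ in $\pi_{n+1}(E\wedge\bar E)$ now has zero class in $\Ext^s$. It therefore has filtration at least $s+2\geq3$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem B]
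The condition $\alpha(M)=0$ is necessary even for positive scalar curvature. Assume that it holds, and choose a stable framing of $M$. Elements of ${\rm im}\,J$ are represented by standard spheres. So Proposition \ref{filtration} and Theorem \ref{corner} show that $[M]\in\Omega_n^{\str}$ is positive. The map $M\to BO\langle8\rangle$ is $4$-connected, and Proposition \ref{bordism} applies.
\end{proof}

\subsection{The Witten genus}
Recall that $\phi_W$ maps $\Omega_*^{\str}\otimes\Q$ onto the ring of rational modular forms, and that its constant term is $\hat A$. By Dessai \cite{Dessai}, its kernel is the ideal generated by string manifolds which are bundles with fiber the Cayley plane and structure group $F_4$. These bundles are admissible.

\begin{proof}[Proof of Theorem C]
Choose a string $24$-manifold $M_0$ whose Witten genus is a nonzero multiple of the discriminant $\Delta=q-24q^2+\cdots$. After surgery it is $3$-connected. Since $\hat A(M_0)=0$, it has a metric with $\Scal\geq1$ \cite{Stolz1}. There is a constant $C$, independent of $k$, such that the product metric on $M_0^k$ satisfies
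\[
\Scal\geq k,\qquad \|\Ric\|\leq C\sqrt k,\qquad |\sec|\leq C .
\]
For large $k$ this metric is admissible and has positive $2$-curvature. Moreover, $\phi_W(M_0^k)$ is a nonzero multiple of $\Delta^k$. This proves (1).

In (2), the modular form $\phi_W(M)$ is divisible by $\Delta^k$. So there are an integer $r>0$ and a string manifold $N$, possibly empty, such that $r[M]-[M_0^k\times N]$ has zero Witten genus. By Dessai's theorem, a positive multiple of $[M]$ is then represented by a union of admissible bundles. Apply Lemma \ref{bundle} and Proposition \ref{bordism} to the corresponding connected sum.
\end{proof}

\section{Manifolds with corners and positive $\Gamma_2$-curvature}\label{sec:corners}

\subsection{A local model for immersions}
We begin with a standard form of the tubular neighbourhood theorem.

\begin{lemma}\label{model}
Let $f:X\to V$ be a self-transverse immersion of closed manifolds of codimension four. Then $V$ has a metric with the following property. Each point with $j$ preimages has a neighbourhood isometric to a neighbourhood of a point of the zero section in a bundle
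\[
\nu_1\oplus\cdots\oplus\nu_j\longrightarrow U .
\]
Here $U$ is Riemannian, the $\nu_l$ are Euclidean bundles of rank four with metric connections, and the total space has the connection metric. The sheets of $f$ correspond to the subsets $\{v_l=0\}$, where $v_l$ is the component in $\nu_l$.
\end{lemma}

\begin{proof}
Let $V_j$ be the submanifold of points with exactly $j$ preimages, and put $\Sigma_j=\bigcup_{i\geq j}V_i$. The sets $\Sigma_j$ are compact. We argue by downward induction, assuming that the metric is given near $\Sigma_{j+1}$.

Choose a normal bundle of $V_j$ in $TV$ which locally splits as $\bigoplus\nu_l$, with $\nu_l$ tangent to all sheets except the $l$-th. Choose a metric on $V_j$, and metrics and metric connections on the $\nu_l$. Finally, choose an affine connection on $V$ for which all sheets are totally geodesic. These objects exist locally and can be patched by partitions of unity. So we may take them to agree near $\Sigma_{j+1}$ with the ones defined by the given metric.

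The exponential map of the affine connection sends $\{v_l=0\}$ into the $l$-th sheet. Use it to transport the connection metric to a neighbourhood of $V_j$. Near $\Sigma_{j+1}$ this reproduces the given metric. Indeed, a connection metric on $\nu'\oplus\nu''$ is also the connection metric on the pull-back of $\nu''$ to the total space of $\nu'$, and its fibers are flat and totally geodesic. After shrinking the neighbourhoods, we obtain the required metric near $\Sigma_j$.
\end{proof}

\subsection{Proof of Theorem \ref{corner}}
By the Pontryagin--Thom construction \cite{Laures}, an element of $\pi_{n+2}(\bar E\wedge\bar E)$ is represented by a compact $(n+2)$-manifold $V$ with two boundary faces $\partial_1V$ and $\partial_2V$. Its stable normal bundle is $\xi_1\oplus\xi_2$, where $\xi_i$ is an $SU$-bundle trivialized over $\partial_iV$. The image of the element under \eqref{double} is the framed corner $M=\partial_1V\cap\partial_2V$. We first move $M$ by a string bordism, and then construct the metric.

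\emph{Step 1: two immersed cycles.} Double $V$ along both faces to get a closed manifold $\widehat V\supset V$. Pull the bundles back by the folding map $\widehat V\to V$, and let $A_i$ be the preimage of $\partial_iV$. The class $c_2\in H^4(BU)$ is the pull-back of the Thom class under a stable map $BU\to MU(2)$, given by Snaith's splitting \cite{Snaith}. By transversality and Hirsch's immersion theorem (see \cite{KS}), the relative class
\[
c_2(\xi_i)\in H^4(\widehat V,A_i)
\]
is therefore dual to a cooriented immersion of a closed manifold into $\widehat V\setminus A_i$, of codimension four. Call its image $X_i$. We may assume that the union of the two immersions is self-transverse.

The class $c_2(\xi_i)$ restricts to zero in $H^4(\widehat V\setminus X_i,A_i)$, and $\frac12p_1=-c_2$ for $SU$-bundles. Hence the trivialization of $\xi_i$ extends to a string structure off $X_i$. So $V\setminus(X_1\cup X_2)$ has a string structure which induces the given one on $M$.

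\emph{Step 2: the new representative.} Give $\widehat V$ the metric of Lemma \ref{model}. Choose $\delta>0$ so small that every ball of radius $10\delta$ lies in a model neighbourhood, and that ${\rm dist}(X_i,A_i)>4\delta$. In a model neighbourhood, the distance to a nearby sheet is $r_l=|v_l|$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Define smooth functions
\[
s_i=\prod_{l}\chi(r_l),\qquad i=1,2,
\]
where $l$ runs over the nearby sheets of $X_i$. Then $s_i=0$ on $X_i$ and $s_i=1$ near $A_i$. Let $t\in(0,1)^2$ be a regular value of $(s_1,s_2)$, and let $M'$ be its preimage in $V$. This is a closed $n$-manifold with trivial normal bundle in the interior of $V\setminus(X_1\cup X_2)$.

Let $s_i'$ be a function on $V$ which decreases from $1$ to $0$ across a thin collar of $\partial_iV$ and vanishes elsewhere. The preimage of $t$ under $(s_1',s_2')$ is a parallel copy of $M$. Throughout the linear homotopy from $s_i$ to $s_i'$, the function equals $0$ on $X_i\cap V$ and $1$ on $\partial_iV$. So the preimages of $t$ stay in a compact subset of the interior of $V\setminus(X_1\cup X_2)$. Making the homotopy transverse to $t$ gives a string bordism from $M$ to $M'$.

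\emph{Step 3: the metric.} At a point of $M'$, all nearby sheets have $r_l>\delta$. Also, at least one sheet of $X_1$ and one sheet of $X_2$ have $r_l<2\delta$. The functions $s_i$ depend only on the radii. So $M'$ is locally an open subset of an $(S^3)^j$-bundle over $U\times R$, where $R\subset(0,\infty)^j$ is a submanifold of codimension two. The induced metric is the connection metric
\[
g_U+g_R+\sum_l r_l^2\,g_{S^3}.
\]
The $l$-th sphere is a geodesic sphere in a normal disc of the $l$-th sheet, so it does not depend on the model neighbourhood.

We shrink these spheres with logarithmic cut-offs, as in the collapsing construction of Cheeger and Gromov \cite{CG}. Let $\varphi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2\delta]$ and to $0$ on $[3\delta,\infty)$. For $0<\eps<\delta$, replace the radius $r_l$ of the $l$-th sphere by
\[
\varrho_l=\eps^{\varphi(r_l)}\,r_l^{1-\varphi(r_l)} ,
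\]
and leave the orthogonal complement of the spheres unchanged. This defines a smooth metric $g_\eps$ on all of $M'$. At each point all $\varrho_l\geq\eps$, and at least two of them equal $\eps$.

Use a local orthonormal frame made of horizontal lifts from $U\times R$ and of rescaled frames on the spheres. The structure functions of the spheres themselves are $O(\eps^{-1})$, and their horizontal derivatives are $O(\eps^{-1}|\log\eps|)$. The derivatives of $\log\varrho_l$ on the base are $O(|\log\eps|)$. So all other structure functions are $O(|\log\eps|)$, and their derivatives along the frame are $O(\eps^{-1}|\log\eps|)$. By the Koszul formula, the curvature tensor of $g_\eps$ differs from that of
\[
S^3(\varrho_1)\times\cdots\times S^3(\varrho_j)\times\R^{n-3j}
\]
by $O(\eps^{-1}|\log\eps|)$. This estimate is uniform on the compact manifold $M'$.

For this product, put $b_l=2\varrho_l^{-2}\leq2\eps^{-2}$. Since at least two of the $b_l$ equal $2\eps^{-2}$, we have
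\[
\Scal=3\sum_l b_l\geq12\eps^{-2},\qquad
\|\Ric\|^2=3\sum_l b_l^2\leq2\eps^{-2}\,\Scal\leq\tfrac16\,\Scal^2 .
\]
The error is $o(\eps^{-2})$ and $\frac16<\frac14$. Hence $g_\eps$ satisfies \eqref{cone} for small $\eps$. \qed

\subsection{A final remark}\label{final}
Our methods leave Question 1 open in dimensions $5\leq n\leq8$. For $n\geq 9$ they leave it open, in general, when $H_2(M)$ or $H_3(M)$ has torsion, or when condition (1) or (2) of Theorem A fails. By Remark \ref{gap}, this includes the $3$-connected manifolds on which $\frac12p_1$ is nonzero but not primitive. We also have no explicit value for the integer $k$ in Theorem C.

\medskip
{\bf Open Question.} Is there a string $24$-manifold with positive $\Gamma_2$-curvature and nonzero Witten genus?

\end{document}
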